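\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1 \rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\setkomafont{title}{\normalfont\Large}
\title{A logarithmic improvement of the Leray--Scheffer bound\\ for the temporal singular set in chemotaxis-fluid systems}
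\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the chemotaxis-fluid system
\begin{align}\tag{$\star$}
  \begin{cases}
    n_t + u \cdot \nabla n = \Delta n - \nabla \cdot (n \nabla c), \\
    c_t + u \cdot \nabla c = \Delta c - nc, \\
    u_t + \kappa (u \cdot \nabla) u = \Delta u + \nabla P + n \nabla \Phi, \quad \nabla \cdot u = 0
  \end{cases}
\end{align}
in smooth, bounded domains of $\R^3$. For $\kappa = 1$ and convex domains, one particular weak solution is known to be classical outside a set of times of vanishing $\frac12$-dimensional Hausdorff measure.\\[2pt]
Without assuming convexity, we prove that the singular times of \emph{every} weak solution with finite Fisher information which obeys the strong energy inequality form a null set for the Hausdorff measure with the larger gauge $\tau^{1/2} |\ln \tau|^{5/2}$. This appears to be new even for the Navier--Stokes equations alone. We also show that a time can be singular only if the velocity leaves a Serrin class there. In particular, for $\kappa = 0$ all these solutions are classical at all positive times.\\[5pt]
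\textbf{AMS Classification (2020):} 35B65 (primary); 28A78, 35Q30, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Bacteria suspended in water swim up the gradient of the oxygen they consume, are carried along by the flow, and drive that flow by their weight. With $n$, $c$, $u$ and $P$ denoting cell density, oxygen concentration, velocity and pressure, the model of \cite{Tuval} for this interaction reads
\begin{align}\label{prob}
  \begin{cases}
    n_t + u \cdot \nabla n = \Delta n - \nabla \cdot (n \nabla c) & \text{in $\Omega \times (0, \infty)$}, \\
    c_t + u \cdot \nabla c = \Delta c - nc & \text{in $\Omega \times (0, \infty)$}, \\
    u_t + \kappa (u \cdot \nabla) u = \Delta u + \nabla P + n \nabla \Phi, \quad \nabla \cdot u = 0 & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu n = \partial_\nu c = 0, \quad u = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
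    (n, c, u)(\cdot, 0) = (n_0, c_0, u_0) & \text{in $\Omega$}.
  \end{cases}
\end{align}
Here $\Omega \subset \R^3$ is a smooth, bounded domain, $\Phi$ is a given potential, and $\kappa = 1$ or $\kappa = 0$ selects a Navier--Stokes or a Stokes fluid.

In convex domains, global weak solutions were obtained in \cite{W12} for $\kappa = 0$ and in \cite{W16} for $\kappa = 1$, and the latter become smooth after a waiting time (\cite{W17}). For $\kappa = 0$, convexity was removed in \cite{JWZ}. Whether the chemotactic part can blow up by itself remained open until recently, when Shi, Wang and Yang proved global classical solvability for $\kappa = 0$ in $\R^3$ (\cite{SWY1}) and for the fluid-free system in bounded domains (\cite{SWY2}).

For $\kappa = 1$, the system contains the Navier--Stokes equations, and so one turns to partial regularity. The \emph{temporal singular set} (TSS) consists of the times near which a solution fails to be classical in $\Ombar$. For Navier--Stokes flows satisfying the strong energy inequality, its $\frac12$-dimensional Hausdorff measure is zero (\cite{Leray, Scheffer, FT}). For the solution of \eqref{prob} from \cite{W16}, Winkler showed that the TSS is Lebesgue null (\cite{W23}), and Fuest improved this to $\mc H^{1/2}$-null (\cite[Theorem~1.1]{Fuest}). The latter work asks whether other weak solutions behave in the same way, and it points out that any better bound requires progress on the Navier--Stokes equations themselves.

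Related results concern singular points in space-time. The theorem of Caffarelli, Kohn and Nirenberg (\cite{CKN}) has counterparts for suitable weak solutions of \eqref{prob} in $\R^3$ (\cite{CLWW}) and in a half-space (\cite{CY}, whose introduction also reports further work on regularity in time). For the Navier--Stokes equations it has been refined to gauges of the form $r |\ln r|^\sigma$ (\cite{CL, RWW, LR}). These refinements concern interior points of suitable solutions, and as far as we know they do not go beyond $\sigma = 1$.

We call a continuous, nondecreasing function $h \colon (0, \tau_h] \to (0, \infty)$ with $h(0+) = 0$ an \emph{admissible gauge} if $\tau^{-1/2} h(\tau)$ is nonincreasing and
\begin{align}\label{eq:gauge}
  \int_0^{\tau_h} \left( \frac{\tau^{1/2}}{h(\tau)} \right)^{\frac25} \frac{\mathrm d\tau}{\tau} = \infty.
\end{align}
The Hausdorff measure with gauge $h$ is denoted by $\mc H^h$. Our main result is the following.

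\begin{theorem}\label{th:main}
Let $\Omega \subset \R^3$ be a smooth, bounded domain, $\Phi \in C^\infty(\Ombar)$, $\kappa \in \{0, 1\}$ and
\begin{align}\label{eq:data}
  0 \le n_0 \in L\log L(\Omega) \setminus \{0\}, \quad 0 \le c_0 \in L^\infty(\Omega) \cap W^{1,2}(\Omega), \quad u_0 \in L^2_\sigma(\Omega).
\end{align}
Given any weak solution $(n, c, u)$ of \eqref{prob} in the sense of Definition~\ref{def:sol}, put
\begin{align*}
  E \defs \{\, t > 0 \mid u \in L^4(J; W^{1,2}(\Omega)) \text{ for some open interval } J \ni t \,\}, \qquad S \defs (0, \infty) \setminus E.
\end{align*}
\begin{enumerate}
\item After modification on a null set, $(n, c, u)$ lies in $C^{2,1}(\Ombar \times E; \R^5)$ and, with some $P \in C^{1,0}(\Ombar \times E)$, solves \eqref{prob} classically there. Thus $S$ is exactly the TSS.
\item $\mc H^h(S) = 0$ for every admissible gauge $h$, in particular for
\begin{align*}
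  h(\tau) = \tau^{\frac12} |\ln \tau|^{\frac52}.
\end{align*}
\end{enumerate}
Moreover, there is at least one weak solution for which $S$ is bounded.
\end{theorem}

Part (i) also settles the Stokes case in bounded domains, which is covered by neither \cite{SWY1} nor \cite{SWY2}.

\begin{theorem}\label{th:stokes}
In the setting of Theorem~\ref{th:main}, let $\kappa = 0$. Then every weak solution is classical in $\Ombar \times (0, \infty)$. In particular, such a solution exists for all data as in \eqref{eq:data}.
\end{theorem}

\begin{remark}
(a) Every weak energy solution in the sense of \cite[Definition~4.1]{Fuest} satisfies Definition~\ref{def:sol}. Hence Theorem~\ref{th:main} answers the question in \cite[Remark~1.2]{Fuest}, removes convexity, and strengthens the conclusion $\mc H^{1/2}(S) = 0$.

(b) The estimate for $S$ uses only that $u$ is a Leray--Hopf solution with strong energy inequality and with a force in $L^{4/3}_{\loc}([0, \infty); L^2(\Omega))$. It thus applies to the unforced Navier--Stokes equations, up to the boundary and without a local energy inequality.

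(c) We do not lower the bound $\frac12$ for the Hausdorff \emph{dimension} of $S$. Remark~\ref{rem:sharp} shows that $\frac52$ is the best exponent obtainable from the two inequalities on which our proof rests.
\end{remark}

\paragraph{Main ideas.}
In contrast to \cite{W23, Fuest}, we do not combine all three components in one functional. We first show that $(n, c)$ is regular wherever $u$ is, and then study $u$ alone.

For the first step, we localize a variant of the entropy from \cite{DLM, W12} and obtain a reverse H\"older inequality for $n + |\nabla c|^2$ which needs no smallness of $n$ or $c$. Since $c$ is a bounded subsolution, the scale-invariant $L^2$ norm of $\nabla c$ is small on most scales, apart from thin time layers. This forces a scale at which $n$ and $\nabla c$ are both small, and from there on they decay. The closest earlier arguments are those of \cite{SWY1, SWY2}, which contain a local entropy estimate uniform under normalization of $n$, as well as a heat kernel argument for $c$ with the same splitting of cylinders. They treat classical solutions and distinguish cases according to the terminal value of $c$. Our iteration needs no such distinction, and it works for weak solutions with a critical drift up to the boundary.

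For the second step, let $y(t) \defs \intom |\nabla u(\cdot, t)|^2$. The classical bound follows from $y \in L^1$ and
\begin{align}\label{eq:intro1}
  y(t) \gtrsim \tau^{-\frac12} \qquad \text{whenever $(t, t+\tau) \cap S \neq \emptyset$}.
\end{align}
Our key observation is that in the same situation also
\begin{align}\label{eq:intro2}
  \int_t^{t+\tau} y \lesssim \tau^{\frac43} y^{\frac53}(t),
\end{align}
even though the integral runs \emph{across} singular times. We prove this by a splitting in the spirit of Calder\'on (\cite{Calderon}). If $S$ is large, then \eqref{eq:intro1} makes the left-hand side of \eqref{eq:intro2} large, so that \eqref{eq:intro2} improves \eqref{eq:intro1}, and so on. Summing this gain over all scales leads to \eqref{eq:gauge}.

\paragraph{Plan of the paper.}
Sections~\ref{sec:rh} and~\ref{sec:reg} carry out the first step. Section~\ref{sec:fluid} contains \eqref{eq:intro1} and \eqref{eq:intro2}, Section~\ref{sec:ex} deals with existence, and Section~\ref{sec:haus} completes the proofs.

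\paragraph{Notation.}
We fix $\Omega$, $\Phi$, $\kappa$ and data as in Theorem~\ref{th:main}. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\mc P$ for the Helmholtz projection onto $L^2_\sigma(\Omega)$ and $A$ for the Stokes operator, and we abbreviate $L^q(I; L^p(\Omega))$ by $L^q L^p$ if the interval $I$ is clear. For $z_0 = (x_0, t_0)$ we set
\begin{align*}
  Q_r(z_0) \defs (B_r(x_0) \cap \Omega) \times (t_0 - r^2, t_0), \qquad \av{F}_r \defs r^{-5} \int_{Q_r(z_0)} F.
\end{align*}

\section{Weak solutions and a reverse H\"older inequality}\label{sec:rh}
Our solution concept does not include an entropy inequality.

\begin{definition}\label{def:sol}
A triple $(n, c, u)$ with $n, c \ge 0$ is a \emph{weak solution} of \eqref{prob} if for all $T > 0$, with norms taken over $(0, T)$,
\begin{align*}
  \sqrt n \in L^\infty L^2 \cap L^2 W^{1,2}, \quad c \in L^\infty L^\infty \cap L^2 W^{1,2}, \quad n \nabla c \in L^1 L^1, \quad u \in L^\infty L^2_\sigma \cap L^2 W_0^{1,2},
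\end{align*}
if
\begin{align*}
  \int_0^\infty\!\! \intom n \varphi_t + \intom n_0 \varphi(\cdot, 0) &= \int_0^\infty\!\! \intom (\nabla n - n \nabla c - nu) \cdot \nabla \varphi, \\
  \int_0^\infty\!\! \intom c \varphi_t + \intom c_0 \varphi(\cdot, 0) &= \int_0^\infty\!\! \intom \big( (\nabla c - cu) \cdot \nabla \varphi + nc \varphi \big), \\
  \int_0^\infty\!\! \intom u \cdot \phi_t + \intom u_0 \cdot \phi(\cdot, 0) &= \int_0^\infty\!\! \intom \big( (\nabla u - \kappa u \otimes u) : \nabla \phi - n \nabla \Phi \cdot \phi \big)
\end{align*}
for all $\varphi \in C_c^\infty(\Ombar \times [0, \infty))$ and all solenoidal $\phi \in C_c^\infty(\Omega \times [0, \infty); \R^3)$, and if the weakly continuous representative of $u$ satisfies
\begin{align}\label{eq:energy}
  \frac12 \|u(t)\|_2^2 + \int_s^t \|\nabla u\|_2^2 \le \frac12 \|u(s)\|_2^2 + \int_s^t \intom n u \cdot \nabla \Phi
  \qquad \text{for a.e.\ $s > 0$ and all $t > s$}.
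\end{align}
\end{definition}

As $n \in L^\infty L^1 \cap L^1 L^3$, interpolation gives, on bounded time intervals,
\begin{align}\label{eq:n_int}
  n \in L^{5/3} L^{5/3} \cap L^{4/3} L^2 \cap L^2 L^{3/2}.
\end{align}
In this section and the next one, we fix a weak solution and $0 < a < b < \infty$ with
\begin{align}\label{eq:serrin}
  u \in L^4((a, b); W^{1,2}(\Omega)),
\end{align}
and we fix $M > 0$ with $c \le M$ in $\Omega \times (a, b)$. Increasing $a$ slightly, we may take it to be a Lebesgue point of $t \mapsto (n, c)(t) \in L^1(\Omega) \times L^2(\Omega)$. Constants $C$ depend only on $\Omega$ and $M$ in this section. Up to and including Lemma~\ref{lm:lp}, we use only the first two equations on $(a, b)$. We abbreviate
\begin{align*}
  \xi \defs 2 \nabla \sqrt n, \qquad \eta \defs \sqrt n \, \nabla c, \qquad w \defs n + |\nabla c|^2.
\end{align*}

We begin by perturbing the weight $(1+c)^{-1}$ used in \cite{SWY1, SWY2, CY}, so that the dissipation becomes pointwise coercive.

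\begin{lemma}\label{lm:weight}
There are $\vartheta \in (0, 1)$ and $\varrho > 0$ such that $\psi(s) \defs (1+s)^{-\vartheta}$ and $\omega(s) \defs \psi(s) + \frac s2 \psi'(s)$ satisfy
\begin{align}
  \psi(s) |B|^2 + 2 \psi'(s) Bp \cdot p + \tfrac12 \psi''(s) |p|^4 &\ge \varrho (|B|^2 + |p|^4), \label{eq:form1} \\
  |p|^2 - (1 - s \psi(s)) \, p \cdot q + \omega(s) |q|^2 &\ge \varrho (|p|^2 + |q|^2) \label{eq:form2}
\end{align}
for all $s \in [0, M]$, $B \in \R^{3 \times 3}$ and $p, q \in \R^3$.
\end{lemma}
\begin{proof}
It suffices that $2 \psi'^2 < \psi \psi''$ and $(1 - s\psi)^2 < 4 \omega$ on $[0, M]$. The first inequality holds for all $\vartheta \in (0, 1)$. For $\vartheta = 1$ the second one reads $1 < 4 + 2s$, so it persists for $\vartheta$ near $1$.
\end{proof}

For smooth $\zeta \ge 0$ and a vector field $v$, we put $Z_v \defs \zeta^2 + |\nabla \zeta|^2 + \zeta |\zeta_t| + \zeta |\nabla \zeta| |v|$.

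\begin{lemma}\label{lm:smooth}
Let $\tilde n \ge 0$, $\tilde c \in [0, M]$ and $\tilde u$ be smooth up to $\partial \Omega$ and satisfy $\tilde c_t + \tilde u \cdot \nabla \tilde c = \Delta \tilde c - \tilde n \tilde c$ and $\nabla \cdot \tilde u = 0$, with $\partial_\nu \tilde c = 0$ and $\tilde u = 0$ on $\partial \Omega$. Then
\begin{multline}\label{eq:smooth}
  \frac12 \ddt \intom \zeta^2 \psi(\tilde c) |\nabla \tilde c|^2 + \frac\varrho2 \intom \zeta^2 \big( |D^2 \tilde c|^2 + |\nabla \tilde c|^4 \big)
  + \intom \zeta^2 \big( \omega(\tilde c) \tilde n |\nabla \tilde c|^2 + \tilde c \psi(\tilde c) \nabla \tilde n \cdot \nabla \tilde c \big) \\
  \le C \intom \big( Z_{\tilde u} + \zeta^2 |\nabla \tilde u| \big) |\nabla \tilde c|^2.
\end{multline}
\end{lemma}
\begin{proof}
With $p \defs \nabla \tilde c$, $B \defs D^2 \tilde c$ and $e \defs \frac12 \psi(\tilde c) |p|^2$, differentiation gives
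\begin{align*}
  (\partial_t + \tilde u \cdot \nabla - \Delta) e
  = - \big( \psi |B|^2 + 2 \psi' Bp \cdot p + \tfrac12 \psi'' |p|^4 \big) - \omega \tilde n |p|^2 - \tilde c \psi \nabla \tilde n \cdot p - \psi \, p \cdot (\nabla \tilde u) p.
\end{align*}
We multiply by $\zeta^2$, integrate by parts once and use \eqref{eq:form1}. Since $|\nabla e| \le C |p| (|B| + |p|^2)$,
\begin{align*}
  \Big| \intom \nabla e \cdot \nabla \zeta^2 \Big| \le \frac\varrho4 \intom \zeta^2 (|B|^2 + |p|^4) + C \intom |\nabla \zeta|^2 |p|^2.
\end{align*}
On $\partial \Omega$ we have $\partial_\nu |p|^2 \le C |p|^2$ by \cite[Lemma~4.2]{MS}. As in \cite{JWZ}, the trace inequality, applied to $\zeta p$, then yields
\begin{equation*}
  \int_{\partial \Omega} \zeta^2 \partial_\nu e \le \frac\varrho4 \intom \zeta^2 |B|^2 + C \intom (\zeta^2 + |\nabla \zeta|^2) |p|^2. \qedhere
\end{equation*}
\end{proof}

The second equation is linear in $c$, which lets us transfer \eqref{eq:smooth} to weak solutions. In the next two lemmas, $0 \le \zeta \in C^\infty(\Ombar \times [a, b])$ vanishes near $t = a$.

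\begin{lemma}\label{lm:c}
On $(a', b)$ for any $a' \in (a, b)$, we have $\nabla c \in L^\infty L^2 \cap L^2 W^{1,2}$ and $\eta \in L^2 L^2$. Moreover, for a.e.\ $t \in (a, b)$,
\begin{multline}\label{eq:c}
  \frac12 \intom \big(\zeta^2 \psi(c) |\nabla c|^2\big)(t) + \int_a^t\!\! \intom \zeta^2 \Big( \frac\varrho2 |D^2 c|^2 + \omega(c) |\eta|^2 + c \psi(c) \, \xi \cdot \eta \Big) \\
  \le C \int_a^t\!\! \intom \big( Z_u + \zeta^2 |\nabla u| \big) |\nabla c|^2.
\end{multline}
\end{lemma}
\begin{proof}
Choose smooth $\sigma_j \to \sqrt n$ in $L^2 W^{1,2}$ and smooth solenoidal $u_j \to u$ in $L^2 W_0^{1,2}$, all vanishing near $t = a$. Let $c_j$ be the smooth solution of the problem in Lemma~\ref{lm:smooth} with $\tilde n = \sigma_j^2$, $\tilde u = u_j$ and $c_j(a) = e^{\Delta/j} c(a)$, where $e^{t\Delta}$ is the Neumann heat semigroup. Then $0 \le c_j \le M$. Testing the difference of the two equations with the bounded function $c_j - c$ gives
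\begin{align*}
  \int_a^b \|\nabla (c_j - c)\|_2^2 \le \tfrac12 \|c_j(a) - c(a)\|_2^2 + M^2 \|n - \sigma_j^2\|_{L^1 L^1} + M \|u - u_j\|_{L^2 L^2} \|\nabla c\|_{L^2 L^2} \to 0,
\end{align*}
and the same bound holds for $\frac12 \|(c_j - c)(t)\|_2^2$.

Put $\eta_j \defs \sigma_j \nabla c_j$, so that $\nabla \sigma_j^2 \cdot \nabla c_j = 2 \nabla \sigma_j \cdot \eta_j$, and note that $\omega \ge \varrho$ by \eqref{eq:form2}. We first use \eqref{eq:smooth} with $\zeta = \zeta(t)$. By Young's inequality, the terms $\nabla \sigma_j \cdot \eta_j$ and $|\nabla u_j| |\nabla c_j|^2$ can be absorbed at the cost of $C (|\nabla \sigma_j|^2 + |\nabla u_j|^2)$. Hence, on each $(a', b)$, $\nabla c_j$ is bounded in $L^\infty L^2 \cap L^2 W^{1,2} \cap L^4 L^4$ and $\eta_j$ is bounded in $L^2 L^2$. This proves the first claim.

Along a subsequence, $c_j$ and $\nabla c_j$ converge a.e., and $D^2 c_j$, $\eta_j$ and $|\nabla c_j|^2$ converge weakly in $L^2 L^2$ to $D^2 c$, $\eta$ and $|\nabla c|^2$. We integrate \eqref{eq:smooth} in time for general $\zeta$. The nonnegative terms on the left are lower semicontinuous, and each remaining term pairs a weakly with a strongly convergent factor in $L^2 L^2$.
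\end{proof}

Next we justify the chain rule for $H_\lambda(s) \defs s \ln \frac s\lambda - s + \lambda \ge 0$, where $\lambda > 0$.

\begin{lemma}\label{lm:n}
For a.e.\ $t \in (a, b)$,
\begin{multline}\label{eq:n}
  \intom \big(\zeta^2 H_\lambda(n)\big)(t) + \int_a^t\!\! \intom \zeta^2 \, \xi \cdot (\xi - \eta) \\
  = \int_a^t\!\! \intom \Big( H_\lambda(n) (\zeta^2)_t + \big( n \ln \tfrac n\lambda - n \big) u \cdot \nabla \zeta^2 - \sqrt n \ln \tfrac n\lambda \, (\xi - \eta) \cdot \nabla \zeta^2 \Big).
\end{multline}
\end{lemma}
\begin{proof}
The flux $F \defs \nabla n - n \nabla c - nu$ equals $\sqrt n \, g$ with $g \defs \xi - \eta - \sqrt n u$. By Lemma~\ref{lm:c}, \eqref{eq:n_int} and \eqref{eq:serrin}, $g \in L^2 L^2$ away from $t = a$. For $\beta \in C^2([0, \infty))$ with $\beta'' \in C_c((0, \infty))$, we claim that
\begin{align}\label{eq:chain}
  \intom \big(\zeta^2 \beta(n)\big)(t) = \int_a^t\!\! \intom \Big( \beta(n) (\zeta^2)_t - F \cdot \nabla \big( \zeta^2 \beta'(n) \big) \Big).
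\end{align}
Let a subscript $\tau$ denote the average over $(t - \tau, t)$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:steklov}
  |F_\tau|^2 \le n_\tau \, (|g|^2)_\tau, \qquad |\nabla n_\tau|^2 \le n_\tau \, (|\xi|^2)_\tau.
\end{align}
For a.e.\ fixed time, $\intom \partial_t n_\tau \, \phi = - \intom F_\tau \cdot \nabla \phi$ for all $\phi \in C^\infty(\Ombar)$. We extend this to $\phi = \zeta^2 \beta'(n_\tau)$ by a commutator argument as in \cite{DL}. Extend $\sqrt{n_\tau}$ to $\sigma \in W^{1,2}(\R^3)$ and $\zeta$ to a test function on $\R^3$. Then $\phi = \zeta^2 \beta'(\sigma^2)$ is bounded, and $\phi$ and $\sigma \phi$ lie in $W^{1,2}(\R^3)$. For a standard mollifier $k_\eps$,
\begin{align*}
  \sigma(x) \nabla (\phi * k_\eps)(x) = \big(\nabla (\sigma \phi) * k_\eps\big)(x) + \int_{\R^3} (\sigma(x) - \sigma(x')) \phi(x') \nabla k_\eps(x - x') \, \mathrm dx'.
\end{align*}
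The $L^2$ norm of the right-hand side is at most $\|\nabla (\sigma \phi)\|_{L^2} + C \|\phi\|_{L^\infty} \|\nabla \sigma\|_{L^2}$. Thus $\sigma \nabla (\phi * k_\eps) \rightharpoonup \sigma \nabla \phi$ in $L^2$. As $F_\tau \in \sigma L^2(\Omega)$ by \eqref{eq:steklov}, the function $\phi$ is admissible, and \eqref{eq:chain} holds for $(n_\tau, F_\tau)$.

We may now let $\tau \to 0$, because by \eqref{eq:steklov} the term $\beta''(n_\tau) F_\tau \cdot \nabla n_\tau$ is dominated by a multiple of $(|g|^2 + |\xi|^2)_\tau$, which converges in $L^1 L^1$. This proves \eqref{eq:chain}. Finally, we take $\beta(\lambda) = \beta'(\lambda) = 0$ and let $0 \le \beta''(s) \nearrow \frac1s$. Dominated convergence, \eqref{eq:n_int} and $\intom \zeta^2 u \cdot \nabla n = - \intom n u \cdot \nabla \zeta^2$ give \eqref{eq:n}.
\end{proof}

Adding the last two results gives an estimate which is homogeneous in $w$.

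\begin{lemma}\label{lm:rh}
There is $\delta_0 = \delta_0(\Omega, M) \in (0, 1)$ such that
\begin{align}\label{eq:rh}
  \av{w^{5/3}}_{r/2}^{3/5} + r^2 \av{n |\nabla c|^2}_{r/2} \le C \big( \av{n}_r + \av{|\nabla c|}_r^2 \big)
\end{align}
whenever $x_0 \in \Ombar$, $r \le 1$, $a < t_0 - r^2 < t_0 \le b$ and $\|\nabla u\|_{L^4((t_0 - r^2, t_0); L^2(\Omega))} \le \delta_0$.
\end{lemma}
\begin{proof}
Let $\lambda > \av{n}_r + \av{|\nabla c|}_r^2$ and $W \defs 1 + \frac w\lambda$. Then $\av{W^{1/2}}_r \le C$ and
\begin{align*}
  H_\lambda(n) + n \big( 1 + \ln^2 \tfrac n\lambda \big) + |\nabla c|^2 \le C \lambda W^{\frac{41}{40}}, \qquad n \le H_\lambda(n) + C \lambda.
\end{align*}
Take $\zeta = \chi^{40}$, where $\chi$ is a standard cutoff function which equals $1$ on $Q_{r/2}(z_0)$ and vanishes for $|x - x_0| \ge r$ and for $t \le t_0 - r^2$. Then $Z_u \le C r^{-2} (1 + r|u|) (\zeta^2)^{39/40}$. With norms taken over $(t_0 - r^2, t_0)$, we put
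\begin{align*}
  \Psi \defs \zeta \, (\sqrt\lambda, \sqrt n, \nabla c), \qquad X \defs \|\Psi\|_{L^\infty L^2}^2 + \|\Psi\|_{L^2 W^{1,2}}^2.
\end{align*}
By Lemma~\ref{lm:c}, $X$ is finite. Moreover, $|\Psi|^2 = \lambda \zeta^2 W$, and the Gagliardo--Nirenberg inequality in $\Omega$ gives $\|\Psi\|_{L^{10/3} L^{10/3}}^2 + \|\Psi\|_{L^{8/3} L^4}^2 \le C X$.

We add \eqref{eq:c} and \eqref{eq:n}, apply \eqref{eq:form2} with $(p, q) = (\xi, \eta)$, and bound the last term in \eqref{eq:n} by $\frac\varrho2 \zeta^2 (|\xi|^2 + |\eta|^2) + C |\nabla \zeta|^2 n \ln^2 \frac n\lambda$. This yields
\begin{align*}
  X + \int_{Q_r(z_0)} \zeta^2 |\eta|^2 \le C \lambda r^3 \Big( 1 + \big\langle (1 + r|u|) (\zeta^2 W)^{\frac{39}{40}} W^{\frac1{20}} \big\rangle_r \Big) + C \|\nabla u\|_{L^4 L^2} \|\Psi\|_{L^{8/3} L^4}^2.
\end{align*}
The last term is at most $\frac12 X$ if $\delta_0$ is small. By H\"older's and Sobolev's inequalities,
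\begin{align}\label{eq:u4}
  r \av{|u|^4}_r^{1/4} \le C \|u\|_{L^4 L^6} \le C \|\nabla u\|_{L^4 L^2}.
\end{align}
As $\frac14 + \frac35 + \frac1{10} < 1$, the average above is at most
\begin{align*}
  C \big( \av{(\zeta^2 W)^{5/3}}_r^{3/5} \big)^{\frac{39}{40}} \av{W^{1/2}}_r^{1/10} \le C \Big( \frac{X}{\lambda r^3} \Big)^{\frac{39}{40}}.
\end{align*}
Young's inequality gives $X + \int_{Q_r(z_0)} \zeta^2 |\eta|^2 \le C \lambda r^3$, and \eqref{eq:rh} follows on letting $\lambda$ decrease.
\end{proof}

\section{Regularity on intervals where the velocity is regular}\label{sec:reg}
We fix $a < a_1 < a_2 < b$ and introduce parameters $\delta \in (0, \delta_0]$ and $\theta \in (0, \frac12)$, to be chosen in Lemma~\ref{lm:morrey}. Given $\delta$, we pick $r_0 \in (0, 1]$ with $r_0^2 < a_2 - a_1$ such that $\|\nabla u\|_{L^4 L^2} \le \delta$ on every subinterval of $(a, b)$ of length $r_0^2$. For $z_0 \in \Ombar \times [a_2, b]$ and $r_k \defs 2^{-k} r_0$, we write $Q_k \defs Q_{r_k}(z_0)$, $\av{\cdot}_k \defs \av{\cdot}_{r_k}$ and
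\begin{align*}
  Q_k^\theta \defs Q_k \cap \{ t < t_0 - \theta r_k^2 \}, \qquad d_k \defs r_k^{-3} \int_{Q_k^\theta} |\nabla c|^2.
\end{align*}
In this section, $C, C_1, C_2$ depend only on $\Omega$, $M$ and $b$. Constants $C_*$ may also depend on the solution and on all parameters, but not on $z_0$, $k$ or $K$.

The boundedness of $c$ makes $d_k$ small on average.

\begin{lemma}\label{lm:cesaro}
We have $\sum_{k=1}^K d_k \le C_* \sqrt K$ for all $K \ge 1$.
\end{lemma}
\begin{proof}
Let $s \defs t_0 + r_K^2 - t$ and $\Gamma \defs s^{-3/2} \exp(-\frac{|x - x_0|^2}{4s})$, so that $\Gamma_t + \Delta \Gamma = 0$. We test the second equation with $c \Gamma$ on $I \defs (t_0 - r_0^2, t_0)$, drop the term $n c^2 \Gamma$, and use $|c \, u \cdot \nabla c| \le \frac12 |\nabla c|^2 + \frac12 M^2 |u|^2$ to get
\begin{align*}
  \int_I \intom |\nabla c|^2 \Gamma \le C \Big( 1 + \int_I \int_{\partial \Omega} |\partial_\nu \Gamma| + \int_I \intom |u|^2 \Gamma \Big).
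\end{align*}
Integration in $s$ bounds the boundary term by $C \int_{\partial \Omega} |(x - x_0) \cdot \nu| \, |x - x_0|^{-3}$. This is bounded uniformly in $x_0$, because $|(x - x_0) \cdot \nu(x)| \le C (|x - x_0|^2 + \operatorname{dist}(x_0, \partial \Omega))$ on $\partial \Omega$. As $\|\Gamma\|_{3/2} \le C s^{-1/2}$, the last term is at most
\begin{align*}
  C \int_I \|\nabla u\|_2^2 \, s^{-\frac12} \le C \delta^2 \big( \ln (1 + 4^K) \big)^{\frac12} \le C \sqrt K.
\end{align*}
It remains to note that $r_k^{-3} \le C_* \Gamma$ on $Q_k^\theta$ for $k \le K$, and that each point lies in at most $C_*$ of the sets $Q_k^\theta$.
\end{proof}

To pass from one scale to the next, we use parabolic potentials, as is customary in partial regularity theory (see e.g.\ \cite{Kukavica}). The Neumann heat kernel $\mc G$ of $\Omega$ is symmetric and satisfies
\begin{align*}
  \mc G(t, x, x') + \sqrt t \, |\nabla_x \mc G(t, x, x')| \le C t^{-\frac32} e^{-\frac{|x - x'|^2}{Ct}} \qquad \text{for $0 < t \le b$}
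\end{align*}
(\cite{EI}; see also \cite[Lemma~2.2]{SWY2}). The functions
\begin{align*}
  F_1 \defs n (|\nabla c| + |u|), \qquad F_2 \defs n + |u| |\nabla c|
\end{align*}
are integrable on $\Omega \times (a, b)$. With $\|z - z'\| \defs |x - x'| + |t - t'|^{1/2}$ and $\mc I F(z) \defs \int_a^t \intom \|z - z'\|^{-4} F(z') \, \mathrm dz'$, Duhamel's formula thus shows that
\begin{align}\label{eq:duhamel}
  n \le C_* + C \mc I F_1, \qquad |\nabla c| \le C_* + C \mc I F_2 \qquad \text{a.e.\ in $\Omega \times (a_1, b)$}.
\end{align}

\begin{lemma}\label{lm:morrey}
Let $\alpha \in (0, 1)$. Then $\delta$ and $\theta$ can be chosen such that
\begin{align*}
  \av{F_1}_k + \av{F_2}_k \le C_* r_k^{-1-\alpha} \qquad \text{for all $k \ge 1$ and all $z_0 \in \Ombar \times [a_2, b]$}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Step 1: Recursions.} For $z'$ with $t' < t_0$,
\begin{align}\label{eq:kernel}
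  r_k^{-5} \int_{Q_k} \frac{\mathrm dz}{\|z - z'\|^4} \le \frac{C}{(r_k + \|z_0 - z'\|)^4} \le C r_0^{-4} + C \sum_{j=1}^k r_j^{-4} \mathbf 1_{Q_j}(z').
\end{align}
Averaging \eqref{eq:duhamel} therefore gives $r_k^2 \av{n}_k \le N_k$ and $r_k \av{|\nabla c|}_k \le G_k$ for $k \ge 0$, where
\begin{align*}
  N_k \defs r_k^2 \Big( C_* + C_1 \sum_{j=1}^k r_j \av{F_1}_j \Big), \qquad G_k \defs r_k \Big( C_* + C_1 \sum_{j=1}^k r_j \av{F_2}_j \Big)
\end{align*}
with fixed positive constants $C_*$ and $C_1$. For $k \ge 1$ this means that
\begin{align}\label{eq:rec}
  N_k = \tfrac14 N_{k-1} + C_1 r_k^3 \av{F_1}_k, \qquad G_k = \tfrac12 G_{k-1} + C_1 r_k^2 \av{F_2}_k.
\end{align}
Let $V_k \defs r_k^2 \av{|\nabla c|^2}_k$ and $D_k \defs r_k^2 \av{w^{5/3}}_k^{3/5} + r_k^4 \av{n |\nabla c|^2}_k$. By Lemma~\ref{lm:rh},
\begin{align}\label{eq:D}
  D_k \le C \big( N_{k-1} + \min\{ G_{k-1}^2, V_{k-1} \} \big).
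\end{align}
H\"older's inequality and \eqref{eq:u4} give
\begin{align}\label{eq:h1}
  r_k^3 \av{F_1}_k \le C (D_k^{1/2} + \delta) D_k, \qquad r_k^2 \av{F_2}_k \le C (D_k^{1/2} + \delta) D_k^{1/2}.
\end{align}
We also need bounds which are linear in $D_k$. On $Q_k^\theta$ we write $n |\nabla c| = (n |\nabla c|^2)^{1/4} n^{3/4} |\nabla c|^{1/2}$ and use $\frac14 + \frac9{20} + \frac14 < 1$. On $Q_k \setminus Q_k^\theta$, which has measure at most $C \theta r_k^5$, we write $n |\nabla c| = (n |\nabla c|^2)^{1/2} n^{1/2}$ and use $\frac12 + \frac3{10} + \frac15 = 1$. Splitting $V_k$ in the same way, we find
\begin{align}\label{eq:h2}
  r_k^3 \av{F_1}_k \le C \big( d_k^{1/4} + \theta^{1/5} + \delta \big) D_k, \qquad V_k \le d_k + C \theta^{2/5} D_k.
\end{align}

\emph{Step 2: Decay after a good scale.} Put $Y_k \defs N_k + G_k^2$ and $e_k \defs \delta + Y_{k-1}^{1/2}$. By \eqref{eq:rec}--\eqref{eq:h1},
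\begin{align*}
  Y_k \le \big( \tfrac14 + C e_k + C e_k^2 \big) Y_{k-1}.
\end{align*}
Hence there is $\eps_1 = \eps_1(\Omega, M, b, \alpha) > 0$ such that, if $\delta \le \eps_1$ and $Y_k \le \eps_1$ for some $k$, then $Y_{j+1} \le 2^{\alpha - 2} Y_j$ for all $j \ge k$.

\emph{Step 3: There is a good scale.} Put $X_k \defs N_k + V_k$. By \eqref{eq:rec}--\eqref{eq:h2}, with some $C_2 \ge 1$,
\begin{align*}
  X_k \le \big( \tfrac14 + C_2 (\delta + \theta^{1/5} + d_k^{1/4}) \big) X_{k-1} + d_k, \qquad G_k \le \tfrac12 G_{k-1} + C_2 X_{k-1} + \delta^2.
\end{align*}
Let $R_k \defs X_k + \frac{G_k}{6 C_2}$, and fix $\eps_2 = \eps_2(\eps_1, C_2) > 0$ such that $R_k \le \eps_2$ implies $Y_k \le \eps_1$. We now choose $\theta$ and $\delta \le \eps_1$ with $C_2 (\delta + \theta^{1/5}) \le \frac1{12}$ and $\delta^2 \le \frac{\eps_2}4$. Then
\begin{align*}
  R_k \le \big( \tfrac12 + C_2 d_k^{1/4} \big) R_{k-1} + d_k + \tfrac{\eps_2}4.
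\end{align*}
Suppose that $R_0, \dots, R_K > \eps_2$. Then $R_k \le (\frac34 + C_2 d_k^{1/4} + \frac{d_k}{\eps_2}) R_{k-1}$ for $1 \le k \le K$. Lemma~\ref{lm:cesaro} and H\"older's inequality give $\sum_{k=1}^K (d_k^{1/4} + d_k) \le C_* K^{7/8}$. As $R_0 \le C_*$, we obtain
\begin{align*}
  \eps_2 < R_K \le C_* \big( \tfrac34 \big)^K \exp(C_* K^{7/8}).
\end{align*}
This bounds $K$. So there is $K_*$, independent of $z_0$, such that $Y_k \le \eps_1$ for some $k \le K_*$.

For $k \le K_*$ we have $Y_k \le C_*$, since $F_1$ and $F_2$ are integrable. By Step~2, $Y_k \le C_* r_k^{2-\alpha}$ for all $k$, and \eqref{eq:rec} gives the claim.
\end{proof}

These Morrey bounds imply arbitrarily high integrability.

\begin{lemma}\label{lm:lp}
For all $a_2 \in (a, b)$ and $p \in (1, \infty)$, both $n$ and $\nabla c$ belong to $L^p(\Omega \times (a_2, b))$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lm:morrey} with $\alpha = \frac1p$ and regard $\av{F_i}_k$ as a function of $z_0 \in \Omega \times (a_2, b)$. By Fubini's theorem, its $L^1$ norm is at most $C_*$. Thus
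\begin{align*}
  \| r_k \av{F_i}_k \|_{L^p L^p} \le C_* r_k^{1 - (1+\alpha)(1 - \frac1p)} = C_* r_k^{1/p^2}.
\end{align*}
The second inequality in \eqref{eq:kernel} gives $\mc I F_i \le C_* + C \sum_{k \ge 1} r_k \av{F_i}_k$, so the claim follows from \eqref{eq:duhamel}.
\end{proof}

What remains is a standard bootstrap argument.

\begin{lemma}\label{lm:classical}
After modification on a null set, $(n, c, u) \in C^{2,1}(\Ombar \times (a, b); \R^5)$, and \eqref{prob} holds classically there with some $P \in C^{1,0}(\Ombar \times (a, b))$.
\end{lemma}
\begin{proof}
All statements are local in time, by means of cutoff functions. The force $n \nabla \Phi$ lies in $L^p L^p$ for all $p < \infty$, and $u$ lies in the Serrin class $L^4 L^6$. Hence $u \in L^\infty W^{1,2} \cap L^2 W^{2,2}$ (\cite[Section~V.1.8]{Sohr}), so that $(u \cdot \nabla) u \in L^{5/2} L^{5/2}$. Maximal regularity for the Stokes system (\cite{GS}) gives $u \in W^{2,1}_q$, successively for $q = \frac52$, for all $q < 5$ and for all $q < \infty$. Now $F_1, F_2 \in L^6 L^6$, and \eqref{eq:duhamel} shows that $n$ and $\nabla c$ are bounded. Linear parabolic theory (\cite[Chapter~IV]{LSU}) first yields $c \in W^{2,1}_q$ and then, via
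\begin{align*}
  n_t - \Delta n + (u + \nabla c) \cdot \nabla n = - n \Delta c,
\end{align*}
also $n \in W^{2,1}_q$ for all $q < \infty$. In particular, $n, c, u$ and their gradients are H\"older continuous. Schauder estimates (\cite{LSU, Solonnikov}), applied to $c$, $n$ and $u$ in this order, finish the proof.
\end{proof}

\section{A new inequality for the Dirichlet integral}\label{sec:fluid}
From now on we drop \eqref{eq:serrin}. For an arbitrary weak solution, we put
\begin{align*}
  y(t) \defs \|\nabla u(t)\|_2^2, \qquad f \defs \mc P(n \nabla \Phi) \in L^{4/3}_{\loc}([0, \infty); L^2_\sigma(\Omega)),
\end{align*}
see \eqref{eq:n_int}. We call $s > 0$ \emph{good} if $u(s) \in W_0^{1,2}(\Omega)$ and \eqref{eq:energy} holds for this $s$. Almost every $s$ is good. Constants in this section depend only on $\Omega$.

The first lemma is a version of the local theory of Fujita and Kato (\cite{FK}).

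\begin{lemma}\label{lm:local}
There is $\eps_0 > 0$ such that $u \in L^4((s, s+\tau); W^{1,2}(\Omega))$ whenever $s$ is good, $\tau > 0$ and
\begin{align}\label{eq:small}
  \min\{\tau, 1\}^{\frac14} y^{\frac12}(s) + \|f\|_{L^{4/3}((s, s+\tau); L^2(\Omega))} \le \eps_0.
\end{align}
If $\kappa = 0$, then \eqref{eq:small} is not needed.
\end{lemma}
\begin{proof}
Let $\mc X \defs L^4((s, s+\tau); D(A^{1/2}))$, and let $v_0$ solve the Stokes system with force $f$ and $v_0(s) = u(s)$. We use the exponential decay of $e^{-tA}$, the bound $\|A^\gamma e^{-tA}\| \le C t^{-\gamma}$ and the Hardy--Littlewood--Sobolev inequality. For $\gamma = \frac12$, these show that $\|v_0\|_{\mc X}$ is at most $C$ times the left-hand side of \eqref{eq:small}. If $\kappa = 0$, then $u = v_0$ and we are done.

Since $D(A^{1/4}) \hookrightarrow L^3(\Omega)$, we have $\|A^{-1/4} \mc P (v \cdot \nabla) \tilde v\|_2 \le C \|\nabla v\|_2 \|\nabla \tilde v\|_2$. Taking $\gamma = \frac34$, we see that
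\begin{align*}
  (v, \tilde v) \mapsto \int_s^t e^{-(t - t') A} \mc P (v \cdot \nabla) \tilde v \, \mathrm dt'
\end{align*}
maps $\mc X \times \mc X$ boundedly into $\mc X$, uniformly in $\tau$. For small $\eps_0$, the contraction principle thus gives a solution $v \in \mc X$ of the Navier--Stokes equations with the data $u(s)$ and $f$. It has finite energy because $v \otimes v \in L^2 L^2$ and $f \in L^1 L^2$. By Serrin's uniqueness theorem (\cite[Theorem~V.1.5.1]{Sohr}), a weak solution in $L^4 L^6$ coincides with every weak solution which has the same data and obeys the energy inequality. Hence $u = v$.
\end{proof}

The following estimate holds regardless of whether $u$ stays regular.

\begin{lemma}\label{lm:key}
For all good $s$ and all $\tau > 0$,
\begin{align}\label{eq:key}
  \int_s^{s+\tau} y \le C \Big( \tau^{\frac43} y^{\frac53}(s) + \tau y(s) + \tau^{\frac12} \|f\|_{L^{4/3}((s, s+\tau); L^2(\Omega))}^2 \Big).
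\end{align}
\end{lemma}
\begin{proof}
Let $y_0 \defs y(s)$. If $y_0 = 0$, the claim follows from \eqref{eq:energy}. Otherwise, we set
\begin{align*}
  \ell \defs \tau^{\frac23} y_0^{\frac13}, \qquad U \defs e^{-\ell^2 A} u(s), \qquad v \defs u - U,
\end{align*}
where $U$ does not depend on time. By the spectral theorem and elliptic regularity for $A$,
\begin{align*}
  \|v(s)\|_2 \le \ell \sqrt{y_0}, \qquad \|\nabla U\|_2 \le \sqrt{y_0}, \qquad \|U\|_{W^{k,2}(\Omega)} \le C \ell^{1-k} \sqrt{y_0} \quad \text{for $k = 1, 2, 3$}.
\end{align*}
Agmon's inequality $\|\varphi\|_\infty^2 \le C \|\varphi\|_{W^{1,2}} \|\varphi\|_{W^{2,2}}$ and the choice of $\ell$ then give
\begin{align}\label{eq:U}
  \|\nabla U\|_\infty \le C \ell^{-\frac32} \sqrt{y_0} = \frac C\tau, \qquad \|(U \cdot \nabla) U\|_2 \le C \ell^{-\frac12} y_0 = \frac{C \ell \sqrt{y_0}}{\tau}.
\end{align}
We test the fluid equation with $U$ and subtract the result from \eqref{eq:energy}. As $\intom (u \cdot \nabla) U \cdot U = 0$, we obtain for $t > s$ that
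\begin{align*}
  \frac12 \|v(t)\|_2^2 + \int_s^t\!\! \intom \nabla u : \nabla v \le \frac12 \|v(s)\|_2^2 + \int_s^t\!\! \intom \big( f - \kappa (v \cdot \nabla) U - \kappa (U \cdot \nabla) U \big) \cdot v.
\end{align*}
Here $\intom \nabla u : \nabla v \ge \frac12 (y - y_0)$. With $B \defs \ell \sqrt{y_0} + \int_s^{s+\tau} \|f\|_2$ and $m \defs \sup_{(s, s+\tau)} \|v\|_2 < \infty$, we infer from \eqref{eq:U} that
\begin{align*}
  \|v(t)\|_2^2 + \int_s^t y \le B^2 + \tau y_0 + C B m + \frac C\tau \int_s^t \|v\|_2^2 \qquad \text{for $t \in (s, s+\tau]$}.
\end{align*}
Gronwall's lemma yields $m^2 + \int_s^{s+\tau} y \le C (B^2 + \tau y_0 + Bm)$, and $Bm$ can be absorbed. Since $\ell^2 y_0 = \tau^{4/3} y_0^{5/3}$, H\"older's inequality for the force term gives \eqref{eq:key}.
\end{proof}

Near singular times, the first term on the right of \eqref{eq:key} dominates.

\begin{lemma}\label{lm:two}
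There is $L > 0$ with the following property. For each $T > 0$ there is $\tau_0 \in (0, 1)$ such that
\begin{align}\label{eq:two}
  y(t) \ge \frac1L \tau^{-\frac12} \qquad \text{and} \qquad \int_t^{t+\tau} y \le L \tau^{\frac43} y^{\frac53}(t)
\end{align}
for all good $t \in (0, T)$ and all $\tau \in (0, \tau_0]$ with $(t, t+\tau) \cap S \neq \emptyset$.
\end{lemma}
\begin{proof}
Choose $\tau_0$ such that $\|f\|_{L^{4/3} L^2} \le \frac{\eps_0}2$ on all subintervals of $(0, T+1)$ of length $\tau_0$. By Lemma~\ref{lm:local}, $m \defs \tau^{1/2} y(t) \ge \frac{\eps_0^2}4$. The right-hand side of \eqref{eq:key} is therefore at most $C \tau^{1/2} (m^{5/3} + m + \eps_0^2) \le L \tau^{1/2} m^{5/3}$.
\end{proof}

\section{An eventually smooth weak solution}\label{sec:ex}
We follow the general strategy of \cite{W16, W17}. Thanks to Lemma~\ref{lm:lp}, only the fluid equation has to be regularized.

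\begin{lemma}\label{lm:ex}
There is a weak solution of \eqref{prob} for which $S$ is bounded.
\end{lemma}
\begin{proof}
\emph{Step 1: Approximation.} Let $\Pi_j$ be the orthogonal projection onto the span of the first $j$ eigenfunctions of $A$. We replace the fluid equation by
\begin{align*}
  u_t + Au + \kappa \Pi_j (u \cdot \nabla) u = \Pi_j (n \nabla \Phi)
\end{align*}
and the data by $(e^{\Delta/j} n_0, e^{\Delta/j} c_0, \Pi_j u_0)$. The usual fixed point argument (cf.\ \cite[Lemma~2.1]{W12}) gives a smooth solution $(n_j, c_j, u_j)$ on a maximal interval $(0, T_j)$, and $\|n_j\|_\infty + \|\nabla c_j\|_4 + \|u_j\|_2$ is unbounded if $T_j < \infty$. Moreover, $n_j > 0$, $\intom n_j = \intom n_0$ and $0 \le c_j \le M \defs \|c_0\|_\infty + 1$.

We omit the index for the moment and let $C$ depend on the data, but not on $j$ or $t$. Adding $\ddt \intom H_1(n) = - \intom \xi \cdot (\xi - \eta)$ to \eqref{eq:smooth} with $\zeta \equiv 1$, and using \eqref{eq:form2} and Young's inequality, we get
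\begin{align*}
  \ddt \intom \Big( H_1(n) + \frac12 \psi(c) |\nabla c|^2 \Big) + \varrho \|\xi\|_2^2 + \frac\varrho4 \|\nabla c\|_4^4 \le C + C \|\nabla u\|_2^2.
\end{align*}
Furthermore,
\begin{align*}
  \ddt \|u\|_2^2 + \|\nabla u\|_2^2 \le C \|n\|_{6/5}^2 \le C \|n\|_3^{1/2} \le C (1 + \|\xi\|_2).
\end{align*}
For large $\Lambda$, the quantities
\begin{align*}
  \mc F \defs \intom \Big( H_1(n) + \frac12 \psi(c) |\nabla c|^2 + \Lambda |u|^2 \Big), \qquad \mc D \defs \|\xi\|_2^2 + \|\nabla c\|_4^4 + \|\nabla u\|_2^2
\end{align*}
thus satisfy $\mc F' + \frac1C \mc D \le C$. Also, $\mc F \le C (1 + \mc D)$, since $\intom n^{5/3} \le C (1 + \|\xi\|_2^2)$. As $\mc F(0) \le C$, it follows that
\begin{align}\label{eq:apriori}
  \mc F(t) + \int_t^{\min\{t+1, T_j\}} \mc D \le C \qquad \text{for all $t \in [0, T_j)$}.
\end{align}
Suppose that $T_j < \infty$. Since $u_j$ is bounded in a finite-dimensional space of smooth fields, \eqref{eq:apriori} allows us to apply Lemma~\ref{lm:lp} with $b = T_j$. Then \eqref{eq:duhamel} bounds $n_j$ and $\nabla c_j$ near $T_j$, a contradiction. Thus $T_j = \infty$.

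\emph{Step 2: The limit.} On bounded time intervals, \eqref{eq:apriori} bounds $n_j$ in $L^{5/3} L^{5/3} \cap L^{5/4} W^{1,5/4}$, $\nabla c_j$ in $L^4 L^4$ and $u_j$ in $L^{10/3} L^{10/3} \cap L^2 W^{1,2}$. By the equations, the time derivatives are bounded in $L^1$ with values in a Sobolev space of negative order. The Aubin--Lions lemma gives a subsequence with $n_j \to n$ in $L^{3/2} L^{3/2}$, $c_j \to c$ and $u_j \to u$ in $L^3 L^3$, and $\nabla c_j \rightharpoonup \nabla c$ in $L^4 L^4$. This suffices to pass to the limit in all products. Since $u_j(s) \to u(s)$ in $L^2(\Omega)$ for a.e.\ $s$ along a further subsequence, the energy identities for $u_j$ yield \eqref{eq:energy}. So $(n, c, u)$ is a weak solution, and it inherits the uniform bounds for $\intom H_1(n)$, $\|u\|_2$ and $\int_t^{t+1} \mc D$.

\emph{Step 3: Large times.} As in \cite{W15}, we combine $\int_0^\infty \|\nabla c_j\|_2^2 \le \frac12 \|c_0\|_2^2$ with
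\begin{align*}
  \ddt \intom \ln (1 + n_j) \ge \frac12 \|\nabla \ln (1 + n_j)\|_2^2 - \frac12 \|\nabla c_j\|_2^2
\end{align*}
to see that $\nabla \ln (1 + n) \in L^2(\Omega \times (0, \infty))$. The entropy bound shows that $\rho(k) \defs \operatorname{ess\,sup}_{t > 0} \int_{\{n > k\}} n$ tends to $0$ as $k \to \infty$. Let $\bar n$ be the mean of $n_0$ and $k > \bar n$. Splitting into $\{n \le k\}$ and $\{n > k\}$ and using $\|\cdot\|_2 \le \|\cdot\|_1^{1/4} \|\cdot\|_3^{3/4}$, we find, with norms taken over $(T, T+1)$,
\begin{align*}
  \|n - \bar n\|_{L^1 L^1} &\le C \|\nabla n\|_{L^1 L^1} \le C (1 + k) \|\nabla \ln (1 + n)\|_{L^2 L^2} + C \rho^{1/2}(k), \\
  \|n - \bar n\|_{L^{4/3} L^2} &\le \big( k \|n - \bar n\|_{L^1 L^1} \big)^{1/2} + C \rho^{1/4}(k).
\end{align*}
Hence both left-hand sides vanish as $T \to \infty$. Since $f = \mc P((n - \bar n) \nabla \Phi)$, we conclude that $\|f\|_{L^{4/3}((T, T+\ell); L^2(\Omega))} \to 0$ for each $\ell > 0$.

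Let $B \defs 1 + \sup_{t > 0} \|u(t)\|_2$ and $\ell \defs 4 B^2 / \eps_0^2$. By \eqref{eq:energy}, $\int_T^{T+\ell} y < B^2$ for all large $T$. So there is a good $s \in (T, T+\ell)$ with $y(s) \le \frac{\eps_0^2}4$. For large $T$, Lemma~\ref{lm:local} applies with $\tau = 2\ell$ and shows that $T + \ell \in E$.
\end{proof}

\section{Estimating the Hausdorff measure}\label{sec:haus}
It remains to exploit \eqref{eq:two}. Read as a lower bound for $y(t)$, its second part is a sublinear integral inequality. We therefore compare $y$ with the largest possible multiple of a subsolution, a device familiar from sublinear elliptic equations (cf.\ \cite{BK}).

\begin{lemma}\label{lm:real}
Let $\Sigma \subset \R$ be compact, $0 \le y \in L^1(\R)$ and $L, \tau_0 > 0$. Suppose that \eqref{eq:two} holds for a.e.\ $t \in \R$ and all $\tau \in (0, \tau_0]$ with $(t, t+\tau) \cap \Sigma \neq \emptyset$. Then $\mc H^h(\Sigma) = 0$ for every admissible gauge $h$.
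\end{lemma}
\begin{proof}
Assume that $\mc H^h(\Sigma) > 0$. By Frostman's lemma (\cite[Chapter~II, Theorem~1]{Carleson}), $\Sigma$ carries a finite measure $\mu \neq 0$ with $\mu(I) \le h(|I|)$ for all intervals $I$ of length at most $\tau_h$. For $k \ge 1$ we put
\begin{align*}
  \tau_k \defs 32^{-k} \min\{\tau_0, \tau_h\}, \qquad \gamma_k \defs \left( \frac{\tau_k^{1/2}}{h(\tau_k)} \right)^{\frac25}, \qquad \mu_k(t) \defs \mu\big([t + \tau_k, t + 2\tau_k)\big).
\end{align*}
As $h$ is admissible, $(\gamma_k)$ is nonincreasing and $\sum_k \gamma_k = \infty$. We fix $K \ge 1$ and define
\begin{align*}
  s_k \defs \sum_{j=k}^K \gamma_j, \qquad s_{K+1} \defs 0, \qquad \underline y \defs \sum_{k=1}^K \gamma_k s_k^{3/2} \frac{\mu_k}{\tau_k}.
\end{align*}
Comparison with an integral shows that
\begin{align}\label{eq:riemann}
  \sum_{j=k}^K \gamma_j s_j^{3/2} \ge \frac25 s_k^{5/2}.
\end{align}
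Let $\lambda$ be the largest number in $[0, 1]$ with $y \ge \lambda \underline y$ a.e. It is positive, because $\underline y$ is bounded and, by the first part of \eqref{eq:two}, $y \ge \frac1L \tau_0^{-1/2}$ a.e.\ on $\{\underline y > 0\}$. We show that $\lambda$ is bounded below independently of $K$. Below, $C$ depends only on $L$.

\emph{Step 1: One scale.} Let $k \le K$ and $\mu_k(t) > 0$. The first part of \eqref{eq:two}, used at a.e.\ point of $(t, t + \tau_k)$ with $\tau = 2\tau_k$, gives
\begin{align*}
  \int_t^{t + 2\tau_k} y \ge \frac1C \tau_k^{1/2} = \frac1C \gamma_k^{5/2} h(\tau_k) \ge \frac1C \gamma_k^{5/2} \mu_k(t).
\end{align*}
For $j > k$ and $t' \in [t + \tau_k, t + 2\tau_k)$, the interval $(t' - 2\tau_j, t' - \tau_j]$ lies in $(t, t + 2\tau_k)$. By Fubini's theorem, $\int_t^{t + 2\tau_k} \mu_j \ge \tau_j \mu_k(t)$. Hence $y \ge \lambda \underline y$ and \eqref{eq:riemann} give
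\begin{align*}
  \int_t^{t + 2\tau_k} y \ge \frac25 \lambda s_{k+1}^{5/2} \mu_k(t).
\end{align*}
As $s_k = \gamma_k + s_{k+1}$ and $\lambda \le 1$, these two bounds show that $\int_t^{t + 2\tau_k} y \ge \frac\lambda C s_k^{5/2} \mu_k(t)$. We insert this into the second part of \eqref{eq:two}. With
\begin{align*}
  \rho_k(t) \defs \frac{\mu_k(t)}{h(\tau_k)}, \qquad \Lambda_k \defs \tau_k^{-1/2} \Big( \frac{s_k}{\gamma_k} \Big)^{3/2},
\end{align*}
we obtain, for a.e.\ $t$ and all $k \le K$,
\begin{align}\label{eq:onescale}
  y(t) \ge \frac{\lambda^{3/5}}{C} \tau_k^{-4/5} s_k^{3/2} \mu_k^{3/5}(t) = \frac{\lambda^{3/5}}{C} \Lambda_k \rho_k^{3/5}(t).
\end{align}
This is trivially true if $\mu_k(t) = 0$.

\emph{Step 2: Summing the scales.} In the above notation, $\underline y = \sum_{k=1}^K \Lambda_k \rho_k$ with $0 \le \rho_k \le 1$. For $k < K$, the monotonicity of $(\gamma_k)$ gives
\begin{align*}
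  \frac{s_k}{\gamma_k} \le 1 + \frac{s_{k+1}}{\gamma_{k+1}} \le 2 \frac{s_{k+1}}{\gamma_{k+1}}, \qquad \text{hence} \qquad \Lambda_{k+1} \ge 2^{5/2} \, 2^{-3/2} \Lambda_k = 2 \Lambda_k.
\end{align*}
Fix $t$ and let $m \defs \max_k \Lambda_k \rho_k^{3/5}(t)$. Then $\Lambda_k \rho_k(t) \le \min\{ \Lambda_k, \, m^{5/3} \Lambda_k^{-2/3} \}$. Summing geometric series over the indices with $\Lambda_k \le m$ and with $\Lambda_k > m$, we get $\underline y(t) \le 5m$. Thus \eqref{eq:onescale} implies $y \ge \frac1C \lambda^{3/5} \underline y$ a.e. By maximality, $\lambda = 1$ or $\lambda \ge \frac1C \lambda^{3/5}$. As $\lambda > 0$, in both cases $\lambda \ge \frac1C$.

\emph{Step 3: Conclusion.} Since $\int_\R \mu_k = \tau_k \mu(\R)$, we infer from \eqref{eq:riemann} that
\begin{align*}
  \int_\R y \ge \frac1C \int_\R \underline y \ge \frac{\mu(\R)}{C} \Big( \sum_{k=1}^K \gamma_k \Big)^{5/2}.
\end{align*}
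For $K \to \infty$, this contradicts $y \in L^1(\R)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Lemma~\ref{lm:real} fails for $h(\tau) = \tau^{1/2} |\ln \tau|^\beta$ with any $\beta > \frac52$. Let $\Sigma \subset [0, 1]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\ell_k = 4^{-k} (k+1)^{-2\beta}$. Since $h(\ell_k) \asymp 2^{-k}$, the mass distribution principle gives $\mc H^h(\Sigma) > 0$. With $d \defs \operatorname{dist}(\cdot, \Sigma)$, let $y \defs d^{-1/2} \ln^{3/2}(e + \frac1d)$ on $\{0 < d < 1\}$ and $y \defs 0$ elsewhere. Summing over the gaps, we see that the integral of $y$ over an interval of generation $k$ is comparable to
\begin{align*}
  \sum_{j \ge k} 2^{j-k} \ell_j^{1/2} (j+1)^{3/2} \asymp \ell_k^{1/2} (k+1)^{5/2}.
\end{align*}
So $y \in L^1(\R)$, and on each short interval $I$ of length $\tau$ meeting $\Sigma$ we have $\int_I y \le C \tau^{1/2} |\ln \tau|^{5/2}$ and $y \ge \tau^{-1/2} |\ln \tau|^{3/2}$ a.e. This implies \eqref{eq:two}. We do not claim that such a function $y$ arises from a solution of \eqref{prob}.
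\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $E$ is open, and (i) follows by applying Lemma~\ref{lm:classical} to its compact subintervals. Conversely, every time near which the solution is classical belongs to $E$.

For (ii), let $T \in \mathbb N$. The set $\Sigma \defs S \cap [\frac1T, T]$ is compact. By Lemma~\ref{lm:two}, where we may assume $\tau_0 < \frac1T$, the hypotheses of Lemma~\ref{lm:real} hold for $\Sigma$ and $y \mathbf 1_{(0, T+1)} \in L^1(\R)$. Hence $\mc H^h(\Sigma) = 0$, and the union over $T$ gives $\mc H^h(S) = 0$. The gauge $\tau^{1/2} |\ln \tau|^{5/2}$ is admissible on $(0, e^{-5}]$, because $\int_0^{e^{-5}} \frac{\mathrm d\tau}{\tau |\ln \tau|} = \infty$. The last assertion is Lemma~\ref{lm:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stokes}]
There are arbitrarily small good times, so Lemma~\ref{lm:local} shows that $E = (0, \infty)$ if $\kappa = 0$. Now apply Theorem~\ref{th:main}.
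\end{proof}

\end{document}
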